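\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Stab}{\mathbf{Stab}}
\newcommand{\cone}{\mathcal C}

\title{Hamming Balls Maximize the $\Phi$-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gaussian space, half-spaces maximize the $\Phi$-stability $\E[\Phi(T_\rho f)]$ among Boolean functions of a given mean. On the discrete cube, Hamming balls were known to play this role for small means only in an asymptotic sense. We prove that they do so exactly. Fix $\rho\in(0,1)$, $\delta>0$, and a strictly convex $\Phi$ that behaves like a power of $t$, or like $t\ln t$, near $t=0$. For all large $n$ and all $r\le(\frac12-\delta)n$, the Hamming balls of radius $r$ are the only maximizers of the $\Phi$-stability among subsets of $\{0,1\}^n$ of the same size. At these sizes, this identifies the most noise stable sets, the most informative Boolean functions, and the maximizers of the symmetric and asymmetric $\alpha$-stabilities for every $\alpha>0$. The proof rests on a hypercontractive inequality for monotone functions whose exponent is strictly better than the optimal exponent for general functions.
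\end{abstract}

\section{Introduction}

Fix $\rho\in(0,1)$. Let $\mathbf X$ be uniform on $\{0,1\}^n$, and let $\mathbf Y$ be the output of a binary symmetric channel with input $\mathbf X$ and crossover probability $\frac{1-\rho}2$. The noise operator is $Tf(x)=T_\rho f(x)=\E[f(\mathbf Y)\mid\mathbf X=x]$. Throughout, $\Phi:[0,1]\to\mathbb R$ is continuous and strictly convex. We follow the terminology of Yu \cite{Yu}.

\begin{defn}
The \emph{$\Phi$-stability} of $f:\{0,1\}^n\to\{0,1\}$ is $\Stab_\Phi[f]=\E[\Phi(Tf(\mathbf X))]$. The \emph{$\Phi$-stability problem} is to find its maximizers under the constraint $\E f=a$.
\end{defn}

The standard examples are the asymmetric and symmetric \emph{$\alpha$-stabilities}. For $\alpha>0$ they are given by
\[
\Phi_\alpha(t)=\frac{t^\alpha-t}{\alpha-1}\quad(\alpha\ne1),\qquad \Phi_1(t)=t\ln t,\qquad \Phi_\alpha^{\rm sym}(t)=\Phi_\alpha(t)+\Phi_\alpha(1-t).
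\]
When the mean is fixed, $\Phi_2$ measures the usual noise stability and $\Phi_1^{\rm sym}$ measures the mutual information $I(f(\mathbf Y);\mathbf X)$.

In Gaussian space, Borell's theorem \cite{Borell} solves the problem for every $\Phi$ and every $a$: half-spaces are optimal. The cube has two natural substitutes for a half-space, namely subcubes and Hamming balls. Write $|x|$ for the number of ones in $x$, and put
\[
S_k=\{x:|x|=k\},\qquad B_r=\{x:|x|\le r\}.
\]
A \emph{Hamming ball} is a translate of some $B_r$ modulo $2$.

The conjectures collected in \cite{Yu} concern subcubes of mean $\frac12$, and most of them have now been proved. For small means, the best known bounds match Hamming balls only asymptotically. These bounds come from inequalities that tensorize, whose extremizers are product functions and not indicators of balls. Even for $\Phi_2$, they leave a gap that is a power of $n$ when $r$ is proportional to $n$ \cite{KS}. The question is whether the cube obeys an exact rearrangement theorem for noise, as it does for the vertex boundary by Harper's theorem \cite{Harper}.

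\subsection{Our Contributions}

We answer this question affirmatively for all balls of exponentially small measure.

\begin{thm}[Formally Stated in Theorem \ref{thm:main}]
Suppose that $\Phi$ behaves like some $\Phi_\alpha$ near $0$, and let $\delta>0$. For all sufficiently large $n$ and all $r\le(\frac12-\delta)n$, the maximizers of the $\Phi$-stability with mean $|B_r|/2^n$ are exactly the indicators of Hamming balls of radius $r$.
\end{thm}

The theorem covers $\Phi_\alpha$ and $\Phi_\alpha^{\rm sym}$ for all $\alpha>0$, the Hellinger function $-\sqrt{t(1-t)}$, and every $\Phi$ that is analytic at $0$. For monotone sets, we also show that the loss in stability is at least proportional to the distance from the ball. To our knowledge, the exact statement is new even for noise stability and for mutual information.

The result has two limitations. It concerns sizes that are volumes of balls, with radius at most $(\frac12-\delta)n$, so it does not address the balanced problem. Also, one step uses compactness, so we give no explicit bound on how large $n$ must be.

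\subsection{Related Works}

For $a=\frac12$, Witsenhausen \cite{Wit} proved that dictators are optimal for $\Phi_2$. Other orders were the subject of conjectures of Mossel and O'Donnell \cite{MO}, Courtade and Kumar \cite{CK}, and Li and M\'edard \cite{LM}. Yu \cite{Yu} unified these conjectures and proved several ranges of them. In 2026 the Courtade--Kumar conjecture was proved in \cite{KT,Chen,MB}, the Hellinger conjecture in \cite{OAI}, and the Li--M\'edard conjecture in \cite{Yu78}. The symmetric conjecture for $\frac12\le\alpha\le9$ was proved in \cite{JMW}. For $a=\frac14$, subcubes are optimal for $\Phi_2$ \cite{YT}.

For small $a$, the classical bounds are small-set expansion \cite{KKL,OD} and Mrs.\ Gerber's lemma \cite{WZ}. Kindler, O'Donnell and Witmer \cite{KOW} showed that lexicographic sets need not be the most informative ones at a fixed mean. For exponentially small sets, Ordentlich, Polyanskiy and Shayevitz \cite{OPS} conjectured that balls give the optimal exponent of $\Prob(\mathbf X\in A,\mathbf Y\in A')$. The resulting theory of exponents is presented in \cite{YuBL,YTbook}. The work closest to ours is that of Kirshner and Samorodnitsky \cite{KS}, who proved that balls maximize noise stability up to a factor polynomial in $n$. Our theorem removes this factor and identifies the cases of equality. For the level-one Fourier weight, which governs the limit $\rho\to0$, Yu \cite{YuAvg} showed that at small fixed means the supremum over all dimensions is the Gaussian value.

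We use several known ideas. The reduction to monotone sets appears in \cite{MO,CK,LM}. Tensorization of hypercontractive and entropy inequalities for a general Markov operator goes back to Ahlswede and G\'acs \cite{AG}. Our comparison of slices with product measures is in the spirit of Filmus and Mossel \cite{FM}. Proving approximate structure first and exactness afterwards is Simonovits' stability method \cite{Sim}.

\subsection{Organization}

Section \ref{sec:main} states the results and three propositions on which they rest. Sections \ref{sec:cone}--\ref{sec:local} prove the propositions, and Section \ref{sec:final} deduces the main theorem.

\section{Main Results}\label{sec:main}

\begin{defn}
The function $\Phi$ has \emph{order} $\alpha>0$ if, for some $c_0\in\mathbb R$ and $c_1>0$, its right derivative satisfies
\[
\Phi'(t)=c_0+c_1\Phi_\alpha'(t)+o(t^{\alpha-1})\qquad(t\downarrow0).
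\]
\end{defn}

For example, $\Phi_\alpha^{\rm sym}$ has order $\min\{\alpha,2\}$, and $-\sqrt{t(1-t)}$ has order $\frac12$. A set is a \emph{down-set} if it is closed under changing a $1$ into a $0$.

\begin{thm}\label{thm:main}
Let $\Phi$ have order $\alpha>0$, and let $\rho\in(0,1)$ and $\delta\in(0,\frac12)$. There are $n_0$ and $c>0$ such that the following hold whenever $n\ge n_0$, $0\le r\le(\frac12-\delta)n$, and $A\subseteq\{0,1\}^n$ has size $|B_r|$.
\begin{enumerate}
\item $\Stab_\Phi[1_A]\le\Stab_\Phi[1_{B_r}]$, with equality if and only if $A$ is a Hamming ball.
\item If $A$ is a down-set, then
\[
\Stab_\Phi[1_{B_r}]-\Stab_\Phi[1_A]\ \ge\ c\,\frac{|B_r\setminus A|}{|B_r|}\,\E[(T1_{B_r})^\alpha].
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Fix $\rho\in(0,1)$ and $\alpha,\delta>0$. Let $n$ be sufficiently large and $r\le(\frac12-\delta)n$. Among sets $A,A'$ of size $|B_r|$:
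\begin{enumerate}
\item $\Prob(\mathbf X\in A,\mathbf Y\in A')$ is maximal exactly when $A=A'$ is a Hamming ball;
\item $I(1_A(\mathbf Y);\mathbf X)$ is maximal exactly when $A$ is a Hamming ball;
\item the R\'enyi entropy of order $\alpha$ of $\mathbf Y$, conditioned on $\mathbf X\in A$, is minimal exactly when $A$ is a Hamming ball.
\end{enumerate}
\end{cor}

\begin{proof}
The first quantity is $\E[T_{\sqrt\rho}1_A\cdot T_{\sqrt\rho}1_{A'}]$. Apply the Cauchy--Schwarz inequality, the theorem for $\Phi_2$, and the injectivity of $T_{\sqrt\rho}$. The second is $\Stab_{\Phi_1^{\rm sym}}[1_A]$ plus a constant. The third is a strictly decreasing function of $\Stab_{\Phi_\alpha}[1_A]$, because the conditional law of $\mathbf Y$ is $T1_A/|A|$.
\end{proof}

\begin{rem}
One cannot take $\delta=0$, since dictators beat majority for $\Phi_2$. Also, $n_0$ must depend on $\rho$. For fixed $n$ and $\rho$ close to $1$, maximizers for $\Phi_2$ have minimal edge boundary, and $B_1$ does not when $n\ge3$.
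\end{rem}

\subsection{Reduction to Down-Sets}

\begin{lem}\label{lem:down}
Every maximizer of $\Stab_\Phi[1_A]$ among sets of a given size is a translate of a down-set.
\end{lem}

\begin{proof}
Let $f_0,f_1$ be the sections of $1_A$ in one coordinate. The sections of $T1_A$ are $\frac12T(f_0+f_1)\pm\frac\rho2T(f_0-f_1)$. Replace $(f_0,f_1)$ by $(\max\{f_0,f_1\},\min\{f_0,f_1\})$. This preserves the size and replaces $T(f_0-f_1)$ by $T|f_0-f_1|$. If $f_0-f_1$ takes both signs, then $T|f_0-f_1|>|T(f_0-f_1)|$ everywhere, and the stability increases by strict convexity. So a maximizer is monotone, in one direction or the other, in each coordinate.
\end{proof}

Thus Statement 2 of Theorem \ref{thm:main} implies Statement 1. The case $r=0$ is trivial. From now on $1\le r\le(\frac12-\delta)n$ and $B=B_r$. The letters $c,C$ denote positive constants that depend only on $\alpha,\rho,\delta$ (and on $\Phi$ in Section \ref{sec:final}). Subscripts indicate further dependence. Put
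\[
\xi=\frac rn,\qquad L=\ln\frac{1-\xi}{\xi}\ge c,\qquad V_\alpha=\E[(T1_B)^\alpha].
\]
For a set $D$ and $j\in\mathbb Z$, put
\[
D_j=D\cap S_{r+j},\qquad m_j(D)=\frac{|D_j|}{|S_r|},\qquad m(D)=\frac{|D|}{|S_r|}.
\]
The ratios of consecutive binomial coefficients give
\begin{equation}\label{eq:layers}
m_j(B)\le e^{Lj}\quad(j\le0),\qquad 1\le m(B)\le(1-e^{-L})^{-1}.
\end{equation}

Unless stated otherwise, $A$ is a down-set with $|A|=|B|$. We write
\[
m_j=m_j(A),\qquad m_{>M}=\sum_{j>M}m_j,\qquad A^M=A\cap B_{r+M},\qquad \eta=m(B\setminus A)=m(A\setminus B).
\]
By double counting, the density of a down-set in $S_k$ is nonincreasing in $k$. Since $|S_{r+1}|\ge|S_r|$, it follows that
\begin{equation}\label{eq:radial}
\text{both $B\setminus A$ and $A\setminus B$ have density at most $\eta$ in every slice $S_k$.}
\end{equation}

\subsection{A Change of Measure}

On one bit, $T$ maps the function $(1,e^{-s})$ to a multiple of $(1,e^{-\Theta(s)})$, where
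\[
\Theta(s)=2\operatorname{artanh}\bigl(\rho\tanh(s/2)\bigr).
\]
Define
\[
\Lambda(s)=\frac{\Theta((\alpha-1)\Theta(s))}{\alpha-1}\quad(\alpha\ne1),\qquad \Lambda(s)=\rho\,\Theta(s)\quad(\alpha=1).
\]
The function $\Theta$ is odd, and $\Theta'(s)=\rho(1-z^2)/(1-\rho^2z^2)$ with $z=\tanh(s/2)$. Hence $\Theta$ and $\Lambda$ are increasing, bounded and strictly concave on $[0,\infty)$, and their derivatives decay exponentially. Also $\Theta'(0)=\rho$ and $\Lambda'(0)=\rho^2$. The map $s\mapsto s+(\alpha-1)\Lambda(s)$ is an increasing bijection of $[0,\infty)$, so we can define $\gamma,b,p$ by
\begin{equation}\label{eq:params}
b=\Lambda(\gamma),\qquad L=\gamma+(\alpha-1)b,\qquad p=L/\gamma .
\end{equation}
Then $\gamma\ge\gamma_0$ for a constant $\gamma_0>0$. Moreover $c\le b\le C$ and $b/\gamma<\rho^2$.

Let $(X,Y)$ have independent coordinate pairs, each with law
\[
\pi(x,y)\ \propto\ \bigl(1+(-1)^{x+y}\rho\bigr)\exp\bigl(-\gamma x-(\alpha-1)\Theta(\gamma)y\bigr).
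\]
Let $\mu$ and $\nu$ be the laws of $X$ and $Y$. By \eqref{eq:params}, $\mu(x)\propto e^{-L|x|}$, so $\Prob(X_i=1)=\xi$. Also $\nu(y)\propto e^{-\alpha\Theta(\gamma)|y|}$. The transition probabilities from $X_i$ to $Y_i$ lie in $[c,1-c]$. So the density of $\pi$ with respect to the product of its marginals lies in $[c,C]$. Set
\[
PG(y)=\E[G(X)\mid Y=y],\qquad F_D(x)=\frac{e^{\gamma(|x|-r)}1_D(x)}{\mu(S_r)},\qquad u=PF_B .
\]
Functions of $x$ are integrated against $\mu$, and functions of $y$, such as $PG$, against $\nu$. We write $\Ent(G)=\E[G\ln G]-\E G\ln\E G$. The definitions give
\begin{equation}\label{eq:tilt}
T1_D(y)=K e^{-\Theta(\gamma)|y|}PF_D(y),\qquad \E F_{D_j}=e^{(\gamma-L)j}m_j(D),
\end{equation}
where $K>0$ does not depend on $D$ or $y$.

For $\alpha\ne1$, let $\psi(t)=\operatorname{sgn}(\alpha-1)\,t^\alpha$ and $U(D)=\E\psi(PF_D)$. For $\alpha=1$, let
\[
\psi(t)=t\ln t,\qquad U(D)=\E\psi(PF_D)-b\sum_j j\,m_j(D).
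\]
Then
\begin{equation}\label{eq:U}
\Stab_{\Phi_\alpha}[1_B]-\Stab_{\Phi_\alpha}[1_A]=\frac{V_\alpha}{k_\alpha\,\E u^\alpha}\,\bigl(U(B)-U(A)\bigr),
\end{equation}
where $k_\alpha=|\alpha-1|$ for $\alpha\neq1$ and $k_1=1$. For $\alpha\ne1$ this is immediate from \eqref{eq:tilt}. For $\alpha=1$, we have $T1_D=|S_r|\,\nu\,PF_D$. Expand the logarithm of this product, and use that $\ln\nu(y)+\Theta(\gamma)|y|$ and $\E[\,|Y|\mid X]-\rho|X|$ are constants.

\subsection{Three Propositions}

Let $\cone$ be the convex cone of functions $G\ge0$ such that changing one coordinate from $0$ to $1$ multiplies $G$ by at most $e^\gamma$. It contains the nonnegative constants, and it contains $F_D$ for every down-set $D$. It is closed under fixing or averaging coordinates. For $\sigma\in(0,1)$, define the one-bit operators
\[
N=N_\sigma=\sigma I+(1-\sigma)\E_\mu,\qquad Q=\E_\mu+\sigma^{-1}(P-\E_\mu),
\]
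and use the same letters for their tensor powers. Then $P=QN$ and $N\cone\subseteq\cone$.

\begin{prop}\label{prop:cone}
There are constants $\theta,\sigma\in(0,1)$ and $\alpha_0>\alpha$ with the following properties. The one-bit operator $Q$ is a Markov kernel whose density with respect to $\mu$ lies in $[c,C]$. With
\[
\lambda=\theta b/\gamma,\qquad q=1+(\alpha-1)\lambda,
\]
every $G\in\cone$ satisfies
\[
\|QG\|_{\alpha_0}\le\|G\|_q\ \ (\alpha>1),\qquad
\Ent(QG)\le\lambda\Ent(G)\ \ (\alpha=1),\qquad
\|QG\|_\alpha\ge\|G\|_q\ \ (\alpha<1).
\]
\end{prop}

For $\alpha\ne1$, the exponent $q$ lies strictly between $1$ and $p$, and $p$ lies strictly between $1$ and $\alpha$. For general $G$ one cannot do better than $\theta=\sigma=1$, that is, $q=p$. The obstruction is the reflection symmetry of the cube, which turns the constant function into a second case of equality. The cone excludes this reflected function. We use the slack in $\sigma$ to remove the polynomial loss, and the slack in $\theta$ to identify the maximizer.

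\begin{prop}\label{prop:global}
Along any sequence $(n,r,A)$ with $n\to\infty$ and $U(A)\ge U(B)-o(1)$, we have $\eta\to0$.
\end{prop}

\begin{prop}\label{prop:local}
There is a constant $\eta_0>0$ such that $U(A)\le U(B)-c\eta$ whenever $\eta\le\eta_0$ and $n$ is sufficiently large.
\end{prop}

\section{Proof of Proposition \ref{prop:cone}}\label{sec:cone}

\subsection{One Coordinate}

By scaling and continuity, it suffices to consider $G_s=(1,e^{\gamma-s})$ with $s\ge0$. For $\theta\in(0,1]$ and the corresponding $\lambda,q$, let
\[
h_\theta(s)=\frac{\ln\|PG_s\|_\alpha-\ln\|G_s\|_q}{\alpha-1}\quad(\alpha\ne1),\qquad
h_\theta(s)=\frac{\Ent(PG_s)-\lambda\Ent(G_s)}{\E G_s}\quad(\alpha=1).
\]
Then $h_\theta(\gamma)=0$. Put $\ell(s)=1/(1+e^s)$ and $\Lambda_\theta(s)=b+\lambda(s-\gamma)$. We claim that
\begin{equation}\label{eq:deriv}
h_\theta'(s)=\int_{\Lambda_\theta(s)}^{\Lambda(s)}\bigl|\ell'(s+(\alpha-1)z)\bigr|\,dz .
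\end{equation}

Let $\alpha\ne1$ and $f_s=(1,e^{-s})$. The norm $\|PG_s\|_\alpha$ is a fixed multiple of the unweighted $\alpha$-norm of $Tf_s$. Its logarithmic derivative is therefore minus the mass at $1$ of the probability measure proportional to $f_s\,T[(Tf_s)^{\alpha-1}]$. This equals $-\ell(s+(\alpha-1)\Lambda(s))$. The logarithmic derivative of $\|G_s\|_q$ is $-\ell(L+q(s-\gamma))=-\ell(s+(\alpha-1)\Lambda_\theta(s))$. This gives \eqref{eq:deriv}.

For $\alpha=1$, the two normalized entropies are the relative entropies of Bernoulli laws with parameters $\ell(\Theta(s))=\frac{1-\rho}2+\rho\ell(s)$ and $\ell(s)$. Their derivatives with respect to $\ell(s)$ are $\rho(\Theta(\gamma)-\Theta(s))$ and $\gamma-s$. This gives \eqref{eq:deriv} again.

\emph{Step 1: there is a constant $\theta_1<1$ with $h_{\theta_1}\le0$.}
The ratio $\gamma\Lambda'(\gamma)/\Lambda(\gamma)$ is continuous and less than $1$ on $[\gamma_0,\infty)$, and it tends to $0$. So $\lambda\ge\Lambda'(\gamma)$ for $\theta$ close to $1$, uniformly in $\gamma$. The concave function $\Lambda-\Lambda_\theta$ then vanishes at $\gamma$ and is nonpositive on $[\gamma,\infty)$. On $[0,\gamma]$ it can change sign only from negative to positive. By \eqref{eq:deriv},
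\[
\sup_{s\ge0}h_\theta(s)\le\max\{h_\theta(0),0\}.
\]
Now $-h_1(0)$ is the integral of $|\ell'(s+(\alpha-1)z)|$ over the region between the graph of $\Lambda$ and its chord over $[0,\gamma]$. This region grows with $\gamma$, so $h_1(0)\le-c$. On $[0,\gamma]$ we have $0\le\Lambda_\theta-\Lambda_1\le(1-\theta)b$, and the integrand is at most $Ce^{-s}$. Hence $h_\theta(0)\le-c+C(1-\theta)$, which is negative for $\theta$ close to $1$.

\emph{Step 2: a quadratic gap.}
Fix $\theta\in(\theta_1,1)$. By \eqref{eq:deriv}, the derivative of $h_{\theta_1}-h_\theta$ has the sign of $s-\gamma$. On $[0,\gamma+1]$ its absolute value is at least
\[
ce^{-s}|s-\gamma|/\gamma\ \ge\ ce^{-s}|e^{-s}-e^{-\gamma}|.
\]
Beyond $\gamma+1$, the quantity $(e^{-s}-e^{-\gamma})^2$ grows by only a bounded factor. Integrating from $\gamma$, we obtain
\begin{equation}\label{eq:gap}
h_\theta(s)\le-c\,(e^{-s}-e^{-\gamma})^2\qquad(s\ge0).
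\end{equation}

\emph{Step 3: passing from $P$ to $Q$.}
The function $G=G_s/\E G_s$ is the density of a Bernoulli law with parameter $\ell(s+(\alpha-1)b)$. This parameter differs from $\xi$ by at most $C|e^{-s}-e^{-\gamma}|$. Hence $PG(y)=1+z(y-\nu(1))$ with $|z|\le C|e^{-s}-e^{-\gamma}|$, and $QG$ is obtained by replacing $z$ with $z/\sigma$.

We have $c\le PG\le C$ and $c\le\nu(1)\le\frac12$. Near this compact range of parameters, $\ln\|PG\|_\alpha$ and $\Ent(PG)$ are smooth in $(z,\nu(1),\alpha)$ and vanish to second order at $z=0$. Replacing $P$ by $Q$, and the exponent $\alpha$ by $\alpha_0$ if $\alpha>1$, therefore changes them by at most $C(1-\sigma+\alpha_0-\alpha)z^2$. For $(\sigma,\alpha_0)$ close to $(1,\alpha)$, this is absorbed by \eqref{eq:gap}, and the density of $Q$ stays in $[c,C]$.

\subsection{Tensorization}

Let $\alpha>1$, and let $\widetilde G(y',x_n)$ be the result of applying $Q$ to the first $n-1$ coordinates of $G$. Since $Q$ is positive, $\widetilde G(y',\cdot)$ lies in the one-bit cone. The one-bit inequality, Minkowski's inequality and induction give
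\[
\|QG\|_{\alpha_0}\le\bigl\|\|\widetilde G\|_{L^q(x_n)}\bigr\|_{L^{\alpha_0}(y')}
\le\bigl\|\|\widetilde G\|_{L^{\alpha_0}(y')}\bigr\|_{L^q(x_n)}\le\|G\|_q .
\]
For $\alpha<1$, use $\alpha$ in place of $\alpha_0$. Since $\alpha<q$, all three inequalities reverse.

For $\alpha=1$, assume $\E G=1$. Let $X'$ have law $G\mu$, and obtain $Y'$ from it through the channel adjoint to $Q$. Then $Y'$ has law $(QG)\nu$. The conditional density of $X'_i$ given $X'_{<i}$ lies in the one-bit cone. By the chain rule and the convexity of relative entropy,
\[
\Ent(QG)\le\sum_i\E\,\mathrm{KL}(\mathrm{Law}(Y_i'\mid X'_{<i})\,\|\,\nu)
\le\lambda\sum_i\E\,\mathrm{KL}(\mathrm{Law}(X_i'\mid X'_{<i})\,\|\,\mu)=\lambda\Ent(G).
\]
This completes the proof. \qed

\section{Consequences of Proposition \ref{prop:cone}}\label{sec:estimates}

We use three standard facts about a sum of independent Bernoulli variables with variance $v$. Its law is unimodal, its atoms are $O(v^{-1/2})$, and consecutive atoms differ by $O(v^{-1})$. The last two follow by Fourier inversion, since the characteristic function has modulus at most $\exp(-2v\sin^2(t/2))$.

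Under the kernel $N(x,\cdot)$, every coordinate has variance at least $c\xi$. Stirling's formula gives $\mu(S_r)\ge c/\sqrt r$. So $N1_{S_k}\le C\mu(S_r)$ for every $k$. Summing a geometric series, we find a constant $C_0\ge1$ such that
\begin{equation}\label{eq:sup}
NF_{B_{r+j}}\le C_0e^{\gamma j}\qquad(j\in\mathbb Z).
\end{equation}
In particular $u\le C_0$. Since $\E u\ge1$, this gives $c\le\E u^\alpha\le C$.

By \eqref{eq:tilt} and \eqref{eq:sup}, every set $D$ satisfies
\begin{equation}\label{eq:norm}
\|NF_{D_j}\|_s\le C_0^{1-1/s}e^{(\gamma-L/s)j}m_j(D)^{1/s}\qquad(s\ge1),
\end{equation}
and the reverse inequality holds for $0<s<1$. Put $\kappa=L/q-\gamma=(\alpha-1)(1-\theta)b/q$. If $\alpha\ne1$, then $\kappa$ has the sign of $\alpha-1$ and $|\kappa|\ge c$.

\begin{lem}\label{lem:order}
For a down-set $D$, let $\Sigma(D)=C_0^{1-1/q}\sum_je^{-\kappa j}m_j(D)^{1/q}$.
\begin{enumerate}
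\item If $\alpha>1$, then $\|PF_D\|_{\alpha_0}\le\Sigma(D)$. If $\alpha<1$, then $\|PF_D\|_\alpha\ge\Sigma(D)$.
\item If $\alpha>1$ and $|D|\le|B|$, then $\Sigma(D)\le Cm(D)^{1/p}$. Moreover, $\E(PF_D)^\alpha\le Cm(D)^{1+c}$ for every set $D$ with $|D|\le|B|$, whether or not it is a down-set.
\end{enumerate}
\end{lem}

\begin{proof}
For Statement 1, apply Proposition \ref{prop:cone} to $NF_D$. Then use \eqref{eq:norm} and the triangle inequality, which reverses when $q<1$.

For Statement 2, we have $m_j(D)\le\min\{m(D),Ce^{Lj}\}$ by \eqref{eq:layers}. Split the sum at $j=L^{-1}\ln m(D)$. Each part is bounded by a geometric series with sum at most $Cm(D)^{\gamma/L}$. The last assertion follows from Lemma \ref{lem:down}, \eqref{eq:tilt}, and $p\le1+(\alpha-1)\rho^2<\alpha$.
\end{proof}

When $\alpha\le1$, we need separate control of the part of $A$ far from the ball. Let $t_0=C_0/(1-e^{-\gamma_0})$ and $t_M=t_0e^{\gamma M}$. For $\alpha=1$, put $R_t(v)=\psi(t+v)-\psi(t)-\psi'(t)v$.

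\begin{lem}\label{lem:tail}
If $\alpha=1$ and $M\ge0$, then
\[
\E R_{t_M}(PF_{A\setminus A^M})\le\theta b\sum_{j>M}(j-M)m_j+m_{>M}^2 .
\]
If $\alpha<1$, then
\[
\E(t_0+PF_{A\setminus B})^\alpha-t_0^\alpha\ge c\min\Bigl\{1,\sum_{j\ge1}e^{q|\kappa|j}m_j\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $G_j=NF_{A_j}$ and $G=\sum_{j>M}G_j$. By \eqref{eq:sup}, the function $t_M-NF_{A^M}$ takes values in $[e^{-\gamma}t_M,t_M]$, so it lies in $\cone$. Adding $NF_A$ shows that $t_M+G\in\cone$.

Let $\alpha=1$ and $t=t_M$. We have $\Ent(t+G)=\E R_t(G)-R_t(\E G)$, and the same identity holds for $QG$. Also $0\le R_t(v)\le v^2$ for $v\ge0$. Proposition \ref{prop:cone} therefore gives $\E R_t(QG)\le\lambda\E R_t(G)+m_{>M}^2$. Add the $G_j$ one at a time, in increasing order of $j$. Since $R_t'(v)=\ln(1+v/t)$, the bound \eqref{eq:sup} yields
\[
R_t(G)\le\sum_{j>M}G_j\ln(1+C_0e^{\gamma j}/t)\le\gamma\sum_{j>M}(j-M)G_j .
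\]
Taking expectations proves the first claim.

Let $\alpha<1$ and $M=0$. Adding the $G_j$ in the same way gives
\[
\E(t_0+G)^q-t_0^q\ge\sum_{j\ge1}q\,(t_0+C_0e^{\gamma j})^{q-1}\,\E G_j\ge c\sum_{j\ge1}e^{(q\gamma-L)j}m_j .
\]
Here $q\gamma-L=q|\kappa|$. The second claim follows from $\|t_0+QG\|_\alpha\ge\|t_0+G\|_q$.
\end{proof}

\begin{lem}\label{lem:L2}
For all $\alpha>0$ and $M\ge1$, we have $\E(PF_{A^M\triangle B})^2\le C_M\,\eta^{1+c}$.
\end{lem}

\begin{proof}
We use the biased hypercontractive inequality of Lata\l a and Oleszkiewicz \cite[Theorem 10.18]{OD}. For $1<s<2$, it states that $\|N_\tau G\|_2\le\|G\|_s$ under $\mu$, for all $G$, when
\[
\tau^2=\frac{\sinh(L-L/s)}{\sinh(L/s)}.
\]
Let $\tau$ be the nontrivial singular value of the one-bit operator $Q$, so that $\|QG\|_2=\|N_\tau G\|_2$. The density of $Q$ lies in $[c,C]$, so $\tau\le1-c$ and $\tau^2\le C\xi$. Define $s$ by the displayed equation. Then $\sinh(L-L/s)\le C\xi\sinh L\le C$, so $L-L/s\le C$. This gives $s\le2-c$ when $L$ is large. When $L$ is bounded, the same bound follows from $\tau\le1-c$.

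Apply \eqref{eq:norm} to $D=A^M\triangle B$. For $j\le0$, we have $m_j(D)\le\eta e^{Lj}$ by \eqref{eq:layers} and \eqref{eq:radial}, so the $j$th norm is at most $Ce^{\gamma j}\eta^{1/s}$. For $1\le j\le M$ it is at most $C_M\eta^{1/s}$, because $\gamma-L/s\le C$. Hence $\|PF_D\|_2\le\|NF_D\|_s\le C_M\eta^{1/s}$.
\end{proof}

\section{Proof of Proposition \ref{prop:global}}\label{sec:global}

We may pass to subsequences freely. Assume that $\xi$ converges and that $m_j\to m_j^*$ for every $j$. We start with two bounds on the high levels of $A$.

If $\alpha<1$, then $\|PF_A\|_\alpha\le\|u\|_\alpha+o(1)\le C$, and Lemma \ref{lem:order} gives
\begin{equation}\label{eq:tight1}
m_j\le Ce^{-cj}\qquad(j\ge0).
\end{equation}

If $\alpha=1$, add the levels one at a time and use \eqref{eq:sup}. This gives
\[
\E\psi(NF_A)\le\sum_jm_j\psi'(C_0e^{\gamma j})\le C+\gamma\sum_jjm_j .
\]
Since $\psi(m(B))\ge0$, Proposition \ref{prop:cone} yields
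\[
U(A)\le\psi(m(B))+C\lambda-(1-\theta)b\sum_jjm_j .
\]
Jensen's inequality gives $U(B)\ge\psi(m(B))$, and $\sum_{j<0}|j|m_j\le Ce^{-L}$. Therefore
\begin{equation}\label{eq:tight2}
\Delta:=\sum_{j\ge1}jm_j\le C/\gamma+o(1).
\end{equation}

\subsection{Case of $\xi\to0$}

Here $L,\gamma\to\infty$ and $q\to1$. Also $m(B)\to1$ and $\E u\to1$, and the levels $j<0$ contribute $o(1)$ to $m(A)$ and to $\Sigma(A)$. If $\alpha=1$, then $\eta\le\Delta\to0$. If $\alpha\ne1$, it suffices to show that $m_0^*=1$.

For $\alpha>1$, we have $\|PF_A\|_\alpha\ge1-o(1)$. Lemma \ref{lem:order} gives $\sum_{j\ge0}e^{-cj}m_j^*\ge1$, while $\sum_{j\ge0}m_j^*\le1$. Hence $m_0^*=1$.

For $\alpha<1$, we have $\|PF_A\|_\alpha\le\E u+o(1)=1+o(1)$. Lemma \ref{lem:order} gives $\sum_{j\ge0}e^{cj}m_j^*\le1$, while $\sum_{j\ge0}m_j^*=1$ by \eqref{eq:tight1}. Again $m_0^*=1$.

\subsection{From Slices to Product Measures}

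In the rest of this section, $\xi$ has a positive limit, on which constants may depend. Then $\pi$ converges to a strictly positive law. In limiting formulas, $L,\gamma,b,p,q,\lambda$ denote the limits of these parameters. The constant $C_0$ in Lemma \ref{lem:order} is now a real loss, and the next two lemmas remove it.

\begin{lem}\label{lem:kernel}
Let $(X^1,Y^1)$ and $(X^2,Y^2)$ be random elements of $S_k\times S_l$, where $k,l$ depend on $n$. Suppose that the law of each pair is invariant under simultaneous permutations of the coordinates. Suppose also that the empirical laws of their coordinate pairs converge in probability to the same strictly positive law $\pi_*$ on $\{0,1\}^2$. Then the operators $K_if=\E[f(X^i)\mid Y^i]$ from $L^2(S_k)$ to $L^2(S_l)$ satisfy $\|K_1-K_2\|\to0$.
\end{lem}

\begin{proof}
Let $\chi_d(x)=\prod_{i\le d}(x_{2i-1}-x_{2i})$. The functions obtained from $\chi_d$, $0\le d\le\min\{k,n-k\}$, by permuting coordinates span $L^2(S_k)$; see \cite{Filmus}. The function $K_i\chi_d$ is antisymmetric in each of the first $d$ pairs and symmetric in the other coordinates. It therefore equals $z_{i,d}\chi_d$ on $S_l$, with $|z_{i,d}|\le1$. If $\chi_d$ vanishes on $S_l$, take $z_{i,d}=0$. The same reasoning applies to the adjoints. So our spanning functions are eigenfunctions of $(K_1-K_2)^*(K_1-K_2)$, and
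\[
\|K_1-K_2\|^2\le2\max_d|z_{1,d}-z_{2,d}|.
\]

If $y\in S_l$ begins with $d$ copies of $(1,0)$, then $z_{i,d}=\E[\chi_d(X^i)\mid Y^i=y]$. By invariance, the empirical law is independent of $Y^i$. Given both, $X^i$ is uniform over the compatible strings. Hence any fixed number of coordinates of $X^i$ are asymptotically independent given $Y^i=y$, with the conditional laws prescribed by $\pi_*$. So $z_{1,d}-z_{2,d}\to0$ for fixed $d$. Moreover, for fixed $d_0$ and uniformly in $d\ge d_0$,
\[
|z_{i,d}|\le\E[\,|\chi_{d_0}(X^i)|\mid Y^i=y]=\beta^{d_0}+o(1),
\]
where $\beta<1$ depends only on $\pi_*$. Let $d_0\to\infty$.
\end{proof}

The density of $A$ in $S_{r+j}$ converges to $a_j=e^{-Lj}m_j^*$. These numbers are nonincreasing and tend to $0$ as $j\to\infty$. Let $Z$ be a random element of $\mathbb Z\cup\{-\infty\}$ with $\Prob(Z\ge j)=a_j$. Put
\[
W=e^{\gamma Z},\qquad W_M=\min\{W,e^{\gamma M}\},\qquad m^*=\lim m(B)=(1-e^{-L})^{-1}.
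\]
Our goal is to show that $W=1$ almost surely. This gives $a_j=1$ for all $j\le0$, and hence $\eta\to0$ by \eqref{eq:layers}. By Fatou's lemma,
\begin{equation}\label{eq:size}
\E W^p=\frac1{m^*}\sum_jm_j^*\le1 .
\end{equation}
For $\alpha\le1$ equality holds, by \eqref{eq:tight1} and \eqref{eq:tight2}.

\begin{lem}\label{lem:transfer}
For each fixed $M\ge0$, there are functions $H\in\cone$, one for each $n$, such that
\begin{equation}\label{eq:transfer}
\E\psi(PF_{A^M})\le\iint\psi\bigl(u(y')\,PH(y)\bigr)\,d\nu(y)\,d\nu(y')+o(1).
\end{equation}
Moreover, $\E\varphi(H)\le\E\varphi(W_M)+o(1)$ for every continuous convex $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$.
\end{lem}

\begin{proof}
Choose a uniformly random set $J$ of $\lfloor n^{3/4}\rfloor$ coordinates, independently of $(X,Y)$. Given $X$ and $J$, let $X^{(j)}$ be uniform among the points of $S_{r+j}$ that agree with $X$ outside $J$. If there is no such point, declare failure and choose $X^{(j)}$ uniformly in $S_{r+j}$. For fixed $j$, failure has probability $o(1)$, because the weight required on $J$ is $\xi|J|+O(\sqrt n)$ in probability. Define
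\[
H_j(x)=\Prob(X^{(j)}\in A,\text{ no failure}\mid X=x),\qquad
H=\sum_{j\le M}c_jH_j,\qquad c_j=e^{\gamma j}-e^{\gamma(j-1)},
\]
where terms with $r+j<0$ are zero. Then $0\le H_j\le1$ and $\E H_j\to a_j$. Explicitly,
\[
H(x)=(1-e^{-\gamma})\mu(S_r)\ \E_J\sum_{w\in\{0,1\}^J}\binom{|J|}{|w|}^{-1}F_{A^M}(w,x_{J^c}).
\]
Since $A^M$ is a down-set, this shows that $H\in\cone$.

We have $\sum_{i<j}c_iH_i\le e^{\gamma(j-1)}$. Adding the terms one at a time and using convexity gives
\[
\varphi(H)\le\sum_{j\le M}\bigl(\varphi(e^{\gamma j})-\varphi(e^{\gamma(j-1)})\bigr)H_j .
\]
The expectation of the right side tends to $\E\varphi(W_M)$. This proves the second claim.

To prove \eqref{eq:transfer}, put
\[
w_j(y)=\frac{\Prob(|X|=r+j\mid Y=y)}{\mu(S_r)},\qquad g_j(y)=\Prob(X\in A\mid Y=y,\ |X|=r+j).
\]
Then $PF_{A^M}=\sum_{j\le M}e^{\gamma j}w_jg_j$ and $u=\sum_{j\le0}e^{\gamma j}w_j$. The facts on Bernoulli sums give $w_j\le C$ and $|w_j-w_0|\le C|j|/\sqrt n$. Thus, uniformly in $y$,
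\begin{equation}\label{eq:factor}
PF_{A^M}=u\,g+o(1),\qquad\text{where } g=\sum_{j\le M}c_jg_j .
\end{equation}

Take any sequence of integers $l$ within $n^{3/4}$ of $\E|Y|$. Using fresh randomness, let $\widetilde Y$ be uniform among the points of $S_l$ nearest to $Y$. For fixed $j$, compare $(X^{(j)},\widetilde Y)$ with $(X,Y)$ conditioned on $|X|=r+j$ and $|Y|=l$. The first pair differs from $(X,Y)$ in $o(n)$ coordinates, in probability. The second is conditioned on an event of probability $e^{-o(n)}$, by Stirling's formula, whereas fixed deviations of the empirical law are exponentially unlikely. So both empirical laws converge to $\lim\pi$, and Lemma \ref{lem:kernel} applies. It gives, with errors in $L^1$,
\[
g_j(\widetilde Y)=\E[1_A(X^{(j)})\mid\widetilde Y]+o(1)=\E[PH_j(Y)\mid\widetilde Y]+o(1).
\]
Summing over $j$, we get $g(\widetilde Y)=\E[PH(Y)\mid\widetilde Y]+o(1)$. These functions are uniformly bounded, $\widetilde Y$ is uniform on $S_l$, and $u$ has a constant value $u_l$ on $S_l$. By Jensen's inequality, the average of $\psi(ug)$ over $S_l$ is at most $\E\psi(u_lPH)+o(1)$. The error is uniform in $l$, since the sequence was arbitrary. The remaining slices have total $\nu$-measure $o(1)$. Averaging over $l$ and using \eqref{eq:factor} proves \eqref{eq:transfer}.
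\end{proof}

\subsection{Case of $\lim\xi>0$}

Since $P=QN$, Jensen's inequality shows that the inequalities of Proposition \ref{prop:cone} also hold with $P$ in place of $Q$.

\emph{The case $\alpha>1$.} The function $PF_{A\setminus A^M}$ has $L^1$ norm at most $Ce^{-cM}$ by \eqref{eq:tilt}. Its $L^{\alpha_0}$ norm is at most $\|PF_A\|_{\alpha_0}\le C$ by Lemma \ref{lem:order}. So its $L^\alpha$ norm is at most $Ce^{-cM}$. Lemma \ref{lem:transfer} and Proposition \ref{prop:cone} give
\[
\|PF_{A^M}\|_\alpha\le\|u\|_\alpha\|PH\|_\alpha+o(1)\le\|u\|_\alpha\|W_M\|_q+o(1).
\]
Let $n\to\infty$ and then $M\to\infty$. The hypothesis and \eqref{eq:size} give $\|W\|_q\ge1\ge\|W\|_p$. Since $q<p$, we conclude that $W=1$.

\emph{The case $\alpha<1$.} The same two results give
\[
\|PF_A\|_\alpha\ge\|PF_{A^M}\|_\alpha\ge\|u\|_\alpha\|W_M\|_q-o(1).
\]
Hence $\|W\|_q\le1=\|W\|_p$. Now $p<q$, so again $W=1$.

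\emph{The case $\alpha=1$.} Here $\E W=1$. By \eqref{eq:tight2}, we may assume that $\Delta\to\sum_{j\ge1}jm_j^*+\Delta_\infty$ with $0\le\Delta_\infty<\infty$. Since $m_j^*=e^{\gamma j}\Prob(Z\ge j)$,
\[
\sum_jjm_j^*=\E\sum_{i\le0}(Z+i)e^{\gamma(Z+i)}=\frac{m^*}{\gamma}\E\psi(W)+\sum_{i\le0}ie^{\gamma i}.
\]
In particular $\E\psi(W)<\infty$, and
\begin{equation}\label{eq:linear}
\sum_jj\bigl(m_j-m_j(B)\bigr)\ \longrightarrow\ \frac{m^*}\gamma\E\psi(W)+\Delta_\infty .
\end{equation}

Lemma \ref{lem:transfer} and Proposition \ref{prop:cone} give $\E H\to\E W_M$ and
\[
\E\psi(PF_{A^M})\le\E H\cdot\E\psi(u)+m(B)\bigl(\psi(\E H)+\lambda\Ent(H)\bigr)+o(1).
\]
As $n\to\infty$ and then $M\to\infty$, the upper limit of $\E\psi(PF_{A^M})-\E\psi(u)$ is therefore at most $m^*\lambda\,\E\psi(W)$. Next, $PF_{A^M}\le t_M$, so convexity and Lemma \ref{lem:tail} give
\[
\E\psi(PF_A)-\E\psi(PF_{A^M})\le\psi'(t_M)\,m_{>M}+\theta b\sum_{j>M}(j-M)m_j+m_{>M}^2 .
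\]
In the same double limit, the right side tends to $\theta b\Delta_\infty$, because $M\sum_{j>M}m_j^*\to0$. Combining these two bounds with \eqref{eq:linear}, we obtain
\[
0\le\limsup\,\bigl(U(A)-U(B)\bigr)\le-(1-\theta)\,b\,\Bigl(\frac{m^*}\gamma\E\psi(W)+\Delta_\infty\Bigr).
\]
Since $\E W=1$, we have $\E\psi(W)\ge0$, with equality only if $W=1$. This completes the proof. \qed

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}

We use constants $M\ge1$ and $\varepsilon\in(0,1)$, chosen below. In this section, $o(1)$ tends to $0$ as $\eta\to0$ and $n\to\infty$, with $M$ and $\varepsilon$ fixed. Write
\[
v^-=PF_{B\setminus A},\qquad v_1=PF_{A^M\setminus B},\qquad v_2=PF_{A\setminus A^M},\qquad v^+=v_1+v_2 .
\]
Then $PF_A=u-v^-+v^+$ and $0\le v^-\le u$. By \eqref{eq:radial}, the average of $v^-$ over any slice is at most $\eta u$.

\subsection{Linearization}

Let $\tilde u=\max\{u,\varepsilon\}$ and $\phi_j=\E[\psi'(\tilde u(Y))\mid|X|=r+j]$. We claim that
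\begin{equation}\label{eq:lin}
\E\psi(PF_{A^M})-\E\psi(u)\le\phi_0\,(\E F_{A^M}-\E F_B)+(\omega(\varepsilon)+o(1))\,\eta,
\end{equation}
where $\omega(\varepsilon)=\max_{[0,\varepsilon]}|\psi|+\varepsilon|\psi'(\varepsilon)|$ tends to $0$ with $\varepsilon$.

By convexity and Taylor's formula,
\[
\psi(u-v^-+v_1)-\psi(u-v^-)\le\psi(\tilde u+v_1)-\psi(\tilde u)\le\psi'(\tilde u)v_1+C_\varepsilon\bigl(v_1^2+v_1^{\max\{2,\alpha\}}\bigr).
\]
Where $u\ge\varepsilon$, we have $\psi(u-v^-)-\psi(u)\le-\psi'(\tilde u)v^-+C_\varepsilon(v^-)^2$. All the remainders here have expectation $o(1)\eta$, by Lemmas \ref{lem:order} and \ref{lem:L2}. Where $u<\varepsilon$, convexity gives $\psi(u-v^-)-\psi(u)\le-v^-\psi(u)/u$. Replacing this bound by $-\psi'(\tilde u)v^-$ costs at most $\omega(\varepsilon)\eta$ in expectation, by averaging over slices.

The linear terms have total expectation
\[
\E[\psi'(\tilde u)(v_1-v^-)]=\sum_{j\le M}\phi_j\,e^{(\gamma-L)j}\bigl(m_j-m_j(B)\bigr).
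\]
The laws of $|Y|$ given $|X|=k$ and given $|X|=k+1$ are those of two Bernoulli sums that differ in one summand. By unimodality and the bound on atoms, their total variation distance is at most $C/\sqrt n$. Thus $|\phi_j-\phi_0|\le C_\varepsilon|j|/\sqrt n$. Also $e^{(\gamma-L)j}|m_j-m_j(B)|$ is at most $\eta e^{\gamma j}$ for $j\le0$, and at most $C_M\eta$ for $1\le j\le M$. Replacing each $\phi_j$ by $\phi_0$ therefore costs $o(1)\eta$. This proves \eqref{eq:lin}.

Let $u_0=PF_{S_r}$. Then $\E u_0=1$, $u_0\le\tilde u\le C_0$, and $\phi_0=\E[u_0\psi'(\tilde u)]$. Hence $\phi_0\ge\E[u_0\psi'(u_0)]\ge1$ for $\alpha\ge1$, and $\phi_0\le-c$ for $\alpha<1$.

\subsection{Case of $\alpha>1$}

By \eqref{eq:tilt}, $\E F_{A^M}-\E F_B\le(e^{-(\alpha-1)b}-1)\eta\le-c\eta$. Since $u\le C_0$, Lemma \ref{lem:order} gives
\[
\E\psi(PF_A)-\E\psi(PF_{A^M})\le\alpha\E[(u+v^+)^{\alpha-1}v_2]\le C\E v_2+C\E(v^+)^\alpha\le(Ce^{-cM}+o(1))\,\eta .
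\]
Add this to \eqref{eq:lin}, and take $M$ large and $\varepsilon$ small.

\subsection{Case of $\alpha=1$}

Recall that $\Delta=\sum_{j\ge1}jm_j\ge\eta$. The first term on the right of \eqref{eq:lin} is $-\phi_0m_{>M}\le0$. Since $PF_{A^M}\le t_0+v_1$, convexity gives
\[
\psi(PF_A)-\psi(PF_{A^M})\le\psi(t_0+v^+)-\psi(t_0+v_1)\le R_{t_0}(v^+)+\psi'(t_0)v_2 .
\]
Lemma \ref{lem:tail}, applied at level $0$, gives $\E R_{t_0}(v^+)\le\theta b\Delta+\eta^2$. Also $\E v_2\le\Delta/M$ and $\sum_jj(m_j-m_j(B))\ge\Delta$. Hence
\[
U(A)-U(B)\le(\omega(\varepsilon)+o(1))\,\eta-\bigl((1-\theta)b-C/M\bigr)\Delta .
\]
Again take $M$ large and $\varepsilon$ small.

\subsection{Case of $\alpha<1$}

Put $\Delta'=\sum_{j\ge1}e^{q|\kappa|j}m_j$. We have $\E u^\alpha-\E(u-v^-)^\alpha\le\E[u^{\alpha-1}v^-]\le C\eta$. Since $u-v^-\le t_0$, concavity and Lemma \ref{lem:tail} give
\[
U(B)-U(A)\ge c\min\{1,\Delta'\}-C\eta .
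\]
This suffices if $\eta$ is small and $\Delta'\ge C_1\eta$, for a large constant $C_1$.

Otherwise $m_{>M}\le C_1e^{-cM}\eta$. For $M$ large, \eqref{eq:tilt} then gives
\[
\E F_{A^M}-\E F_B\ge e^{(1-\alpha)b}(\eta-m_{>M})-\eta\ge c\eta .
\]
The function $\psi$ is decreasing, so $U(A)\le\E\psi(PF_{A^M})$. Since $\phi_0\le-c$, the claim follows from \eqref{eq:lin} with $\varepsilon$ small. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

It suffices to prove Statement 2. In this section, $\E$ and $\Prob$ without subscripts refer to the uniform measure. Put $g=T1_B$ and $h=T1_A$.

Proposition \ref{prop:global} shows that $U(B)-U(A)\ge c$ when $\eta\ge\eta_0$ and $n$ is large. Since $\eta\le C$, Proposition \ref{prop:local} and \eqref{eq:U} give, for all large $n$,
\begin{equation}\label{eq:power}
\Gamma:=\E\Phi_\alpha(g)-\E\Phi_\alpha(h)\ge c\,\eta V_\alpha .
\end{equation}
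As $\eta\ge|B\setminus A|/|B|$, this proves the theorem for $\Phi_\alpha$.

To pass to a general $\Phi$, we first show that
\begin{equation}\label{eq:ratio}
V_{\alpha+1}=o(V_\alpha)\quad\text{uniformly in }r.
\end{equation}
By \eqref{eq:tilt}, $V_{\alpha+1}/V_\alpha=\E_\nu[u^\alpha g]/\E_\nu u^\alpha\le C\,\E_\nu g$. The last expectation is the probability that a binomial variable with parameters $n$ and $\xi'=\ell(\Theta(\alpha\Theta(\gamma)))$ is at most $\xi n$. We have
\[
\Theta(\alpha\Theta(\gamma))-\Theta((\alpha-1)\Theta(\gamma))\le\rho^2\gamma .
\]
Indeed, $\Theta(s)\le\rho s$ for $s\ge0$; combine this with subadditivity if $\alpha\ge1$, and with oddness if $\alpha<1$. By \eqref{eq:params}, it follows that $\Theta(\alpha\Theta(\gamma))\le L-(1-\rho^2)\gamma_0$. Since $\Theta$ is bounded, $\xi'\ge\xi+c$. Chebyshev's inequality now proves \eqref{eq:ratio}.

Let $\Phi$ have order $\alpha$. After subtracting a linear function and rescaling, we may assume that $\Xi=\Phi-\Phi_\alpha$ satisfies $\Xi'(t)=o(t^{\alpha-1})$. By \eqref{eq:power}, it is enough to show that $\E[\Xi(h)-\Xi(g)]\le\Gamma/2$. Put $g^+=T1_{A\setminus B}$ and $g^-=T1_{B\setminus A}$, so that $h=g+g^+-g^-$. By \eqref{eq:radial}, the averages of $g^+$ and $g^-$ over a slice are at most $\eta(1-g)$ and $\eta g$, respectively. Fix a small $\varepsilon>0$ and split the cube into three regions.

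\emph{Region 1: $g<\varepsilon$ and $h\le2\varepsilon$.} Here $|\Xi(h)-\Xi(g)|\le\omega_1(\varepsilon)|h^\alpha-g^\alpha|$, where $\omega_1(\varepsilon)\to0$ as $\varepsilon\to0$. Since $(g^\alpha-h^\alpha)_+\le\max\{1,\alpha\}\,g^{\alpha-1}g^-$,
\[
\E|h^\alpha-g^\alpha|=(1-\alpha)\Gamma+2\E(g^\alpha-h^\alpha)_+\le|1-\alpha|\Gamma+C\eta V_\alpha\le C\Gamma .
\]
Choose $\varepsilon$ so that this region contributes at most $\Gamma/4$.

\emph{Region 2: $g<\varepsilon$ and $h>2\varepsilon$.} Here $g^+>\varepsilon$. Lemma \ref{lem:order} and \eqref{eq:tilt}, applied with $\alpha+1$ in place of $\alpha$, give $\E(g^+)^{\alpha+1}\le C\eta V_{\alpha+1}$. Since $\Xi$ is bounded, this region contributes at most $C_\varepsilon\eta V_{\alpha+1}$.

\emph{Region 3: $g\ge\varepsilon$.} Compare $\Phi$ with its chords from $g$ to the endpoints $0$ and $1$, and $\Phi_\alpha$ with its tangent at $g$. This gives
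\[
\Phi(h)-\Phi(g)\le C\Bigl(\frac{g^+}{1-g}+\frac{g^-}{g}\Bigr),\qquad
\Phi_\alpha(g)-\Phi_\alpha(h)\le C_\varepsilon(g^++g^-).
\]
Averaging over slices, the contribution is at most $C_\varepsilon\eta\,\Prob(g\ge\varepsilon)\le C_\varepsilon\eta V_{\alpha+1}$.

By \eqref{eq:power} and \eqref{eq:ratio}, Regions 2 and 3 together contribute at most $\Gamma/4$ for large $n$. Hence $\Stab_\Phi[1_B]-\Stab_\Phi[1_A]\ge\Gamma/2\ge c\eta V_\alpha$. \qed

\end{document}
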